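\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Transfinite provability logic and the canonical polytopology of the universe of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A well-founded partial order generates a canonical model of the provability logic $\glp_\Lambda$: one starts from the downward closed sets and repeatedly declares all derived sets open. For the ordinals, large cardinals do not imply the completeness of this semantics, since small forcing can destroy it.

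We show that they do imply it when the ordinals are replaced by the universe $V$ of all sets, ordered by hereditary membership. It is a theorem of $\sf ZFC$ that all the logics $\glp_\Lambda$ are complete for the canonical polytopology of $V$ if and only if none of its topologies is discrete. This condition follows from a proper class of measurable cardinals, and it implies that $L$ has a proper class of weakly compact cardinals. For Japaridze's logic $\glp_\omega$, a $\Pi^1_n$-indescribable cardinal for each $n$ suffices. For the interval and club topologies, completeness holds in $\sf ZFC$.
\end{abstract}

\section{Introduction}

The logic $\glp_\Lambda$ has a modality $[\xi]$ for each ordinal $\xi<\Lambda$, and describes a hierarchy of ever stronger notions of provability. The case $\Lambda=\omega$ is Japaridze's logic, which underlies Beklemishev's ordinal analysis of arithmetic \cite{Bek04}. These logics are Kripke incomplete for $\Lambda>1$, so one interprets $\langle\xi\rangle$ as the derived set operator of a scattered topology $\tau_\xi$. The axioms require the topologies to increase, and the derived sets of each to be open in the next. Any initial topology therefore has a \emph{canonical} continuation, in which one adds only the open sets that the axioms demand.

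The general completeness theorems of the subject give up canonicity. Beklemishev and Gabelaia \cite{BG13} proved $\glp_\omega$ complete by enlarging each topology with Zorn's lemma. Fern\'andez-Duque \cite{FD} extended this to countable $\Lambda$, and showed that explicit topologies suffice if valuations are restricted. Aguilera \cite{Agu} proved a completeness theorem for arbitrary $\Lambda$, and Beklemishev and Wang \cite{BW} found simple models with restricted valuations.

Canonical models have mostly been studied over the ordinals. There they begin with the interval and club topologies, and continue through the higher forms of stationary reflection \cite{BG14,Bag,BrW,BC}. Blass \cite{Blass} derived the completeness of $\sf GL$ for the club topology from square principles, and Beklemishev \cite{Bek11} extended this to two modalities. Golshani \cite{Gol} has recently obtained consistency results for the higher topologies of finite index. However, Blass also showed that completeness can fail, already for the club topology. The failure is caused by reflection at $\omega_2$, so it is compatible with large cardinals. Every completeness theorem for the canonical ordinal model must therefore rest on special features of the ambient universe.

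Our goal is to show that this dependence disappears if we apply the same definition to all sets instead of the ordinals alone. Completeness obviously requires that no topology be discrete. Theorem \ref{main} says that for the universe of sets nothing more is required:
\begin{quote}
\emph{Provably in $\sf ZFC$, every $\glp_\Lambda$ is complete for the canonical polytopology of $V$ if and only if none of its topologies is discrete.}
\end{quote}
The same holds for the canonical polytopologies of well-founded partial orders, that is, of the ordinary Kripke frames for $\sf GL$. Consequently completeness follows outright from large cardinals (Corollary \ref{maincor}), with no use of $V=L$, squares or forcing. Some large cardinal strength is necessary (Theorem \ref{lower}).

The idea is to obtain branching from products. The reflection ordering on one ordinal may be close to linear, but products of chains contain all finite partial orders. Two difficulties must be overcome. First, products behave well only if neighborhood filters are sufficiently complete. We show that this completeness is automatic at points which stay non-isolated long enough. Second, we must discard most of a product, and a subspace of a canonical model need not be canonical. We reserve one coordinate to control which points are isolated, and this restores canonicity. Derived topologies on other non-linear orders, namely on $\mathcal P_\kappa(A)$, are studied in \cite{CLZ,Tor}; we do not use them.

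\paragraph{Layout.} Sections \ref{syntax} and \ref{semantics} fix the logic and its canonical semantics. Section \ref{spaces} introduces $\theta$-spaces and finds examples with complete filters. Section \ref{operations} treats products and subspaces, and Section \ref{markers} builds the sets that separate branches. Section \ref{jsec} recalls the finite models of the logic $\sf J$, which are realized in canonical models in Section \ref{completeness}. Section \ref{lowsec} gives the lower bound. We work in $\sf ZFC$ throughout.

\section{The logic $\glp_\Lambda$}\label{syntax}

Formulas are built from propositional variables by Boolean connectives and modalities $[\xi]$, $\xi<\Lambda$, with $\langle\xi\rangle=\neg[\xi]\neg$. The logic $\glp_\Lambda$ is the least normal polymodal logic containing
\begin{enumerate}
\item $[\xi]([\xi]\phi\to\phi)\to[\xi]\phi$ for $\xi<\Lambda$,
\item $[\xi]\phi\to[\zeta]\phi$ for $\xi<\zeta<\Lambda$, and
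\item $\langle\xi\rangle\phi\to[\zeta]\langle\xi\rangle\phi$ for $\xi<\zeta<\Lambda$.
\end{enumerate}
Thus $\glp_1=\sf GL$. We need two known facts about these logics. One is that each formula $\langle\xi\rangle\top$ is consistent \cite{FD}. The other is Lemma \ref{jlemma} below.

\section{Topological semantics}\label{semantics}

Let $\langle\mathcal T_\xi\rangle$ be an increasing sequence of scattered topologies on a set $W$. We write $d_\xi A$ for the set of $\mathcal T_\xi$-limit points of $A$, and $\cl_\xi A=A\cup d_\xi A$. A set is \emph{$\xi$-open} or \emph{$\xi$-closed} if it is so in $\mathcal T_\xi$. Variables may denote arbitrary subsets of $W$, and $\langle\xi\rangle$ denotes $d_\xi$. If every $d_\xi A$ is $(\xi+1)$-open, this semantics is sound for $\glp_\Lambda$; see \cite[Section 3]{FD}.

Say that $B$ is \emph{$\xi$-large at $x$} if $B\cup\{x\}$ contains a $\xi$-open set containing $x$. These sets form a filter, which is improper exactly when $x$ is isolated. Moreover, $x\in d_\xi A$ if and only if $A$ meets all of them. We use the following standard facts without comment:
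\begin{itemize}
\item $d_\zeta A\subseteq d_\xi A$ for $\xi\leq\zeta$;
\item if $x\in d_\xi A$ and $B$ is $\xi$-large at $x$, then $x\in d_\xi(A\cap B)$;
\item $d_\xi A$ is $\xi$-closed, so $d_\xi\cl_\xi A=d_\xi A$;
\item $A\subseteq\cl_\xi(A\setminus d_\xi A)$, so $d_\xi A=d_\xi(A\setminus d_\xi A)$.
\end{itemize}
If $\lambda$ is a limit and $\mathcal T_\lambda$ is the \emph{join} of the earlier topologies, that is, is generated by their union, then a set is $\lambda$-large at $x$ exactly when it is $\xi$-large at $x$ for some $\xi<\lambda$. In this case $d_\lambda A=\bigcap_{\xi<\lambda}d_\xi A$. We count $0$ as a non-limit ordinal.

\begin{definition}[Canonical polytopology]
A \emph{frame} is a set $W$ with a well-founded strict partial order $<$. We write $\dn x=\{y:y<x\}$, and $\rk x$ for the rank of $x$. The \emph{canonical topologies} $\tau_\xi=\tau^W_\xi$ are defined as follows:
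\begin{enumerate}
\item $\tau_0$ consists of the downward closed sets;
\item $\tau_{\xi+1}$ is generated by $\tau_\xi\cup\{d_\xi A:A\subseteq W\}$;
\item $\tau_\lambda$ is the join of the earlier topologies if $\lambda$ is a limit.
\end{enumerate}
\end{definition}

In these topologies, $B$ is $\xi$-large at $x$ if and only if it contains a set
\begin{equation}\label{basic}
\dn x\cap d_{\eta_1}A_1\cap\dots\cap d_{\eta_k}A_k,\qquad\text{where }\eta_i<\xi\text{ and }x\in d_{\eta_i}A_i.
\end{equation}
On an ordinal, $\tau_1$ is the interval topology and $\tau_2$ is the club topology. In the latter, a point $\alpha$ is isolated unless $\cf\alpha>\omega$, and then its large sets are those containing a club of $\alpha$. The canonical ordinal models of \cite{FD} begin with the interval topology, so they interpret $[\xi]$ by $\tau_{1+\xi}$. We follow this convention for the universe.

\begin{definition}
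Regard a transitive set as a frame by letting $x<y$ if $x$ belongs to the transitive closure of $y$. A formula is \emph{valid in $V$} if it is valid in every transitive set when $[\xi]$ is interpreted by $\tau_{1+\xi}$.
\end{definition}

Suppose that $O\subseteq W$ is $\eta$-open and that $\tau^W_\eta$ restricts to $\tau^O_\eta$. Then $\tau^W_\xi$ restricts to $\tau^O_\xi$ for all $\xi\geq\eta$, by induction using $O\cap d_\xi A=O\cap d_\xi(A\cap O)$. Taking $\eta=0$, we see that the canonical topologies of transitive sets cohere. We may thus speak of the canonical topologies of $V$, and the ordinals form an open subspace.

\begin{lemm}\label{embed}
Every frame $W$ is isomorphic to a $1$-open subset of a transitive set $M$, in such a way that $\tau^M_\xi$ restricts to $\tau^W_\xi$ for all $\xi\geq1$.
\end{lemm}

\proof
Choose an ordinal $\gamma$ and an injection $i\colon W\to\gamma$. Define
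\[e(x)=\{\gamma,i(x)\}\cup\{e(y):y<x\}.\]
Since $e(x)\cap\gamma=\{i(x)\}$, the map $e$ is injective. The transitive set $M=(\gamma+1)\cup e[W]$ is ordered as a copy of $W$ placed above $\gamma+1$. Hence $e[W]=d_0\{\gamma\}$ is $1$-open. For $A\subseteq M$, the set $e[W]\cap d_0A$ is all of $e[W]$ if $A$ meets $\gamma+1$, and is otherwise the derived set of $A$ in the frame $e[W]$. So the claim holds for $\xi=1$, and therefore for all $\xi\geq1$.
\endproof

\section{Spaces with complete filters}\label{spaces}

We first isolate the properties of canonical polytopologies that pass to subspaces. The third condition below is modeled on the description of the ordinal filters by generalized clubs in \cite{BrW,BC}.

\begin{definition}[$\theta$-space]
Let $\theta$ be an ordinal. A \emph{$\theta$-space} is a frame with topologies $\langle\mathcal T_\xi\rangle_{\xi\leq\theta}$ such that:
\begin{enumerate}
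\item[\rm(A1)] $\mathcal T_0$ consists of the downward closed sets, the sequence increases, and joins are taken at limits;
\item[\rm(A2)] $d_\xi A$ is $(\xi+1)$-open for all $A$ and $\xi<\theta$;
\item[\rm(A3)] if $\xi<\theta$ and $B$ is $(\xi+1)$-large at $x$, then $C\cap\dn x\subseteq B$ for some $\xi$-closed set $C$ which is $(\xi+1)$-large at $x$.
\end{enumerate}
It is \emph{$\mu$-complete} if, for every point $x$ and non-limit $\xi\leq\theta$, any intersection of at most $\mu$ sets which are $\xi$-large at $x$ is again $\xi$-large at $x$.
\end{definition}

By \eqref{basic}, the canonical topologies of a frame form a $\theta$-space. Every subset of a $\theta$-space is a $\theta$-space under the induced order and topologies. Completeness at level $0$ is automatic.

For a $\theta$-closed subset $A$ of a $\theta$-space, set $A^{(0)}=A$ and $A^{(\alpha+1)}=d_\theta A^{(\alpha)}$, taking intersections at limits. This sequence decreases. For a subspace $Z$, the sets $Z^{(\alpha)}$ are computed in $Z$.

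\begin{lemm}\label{diagonal}
Let $W$ be a $\theta$-space, $\lambda<\theta$ a limit, $I\subseteq\lambda$ cofinal, and $\langle A_\xi\rangle_{\xi\in I}$ a decreasing family of sets. Then $D=\bigcap_{\xi\in I}d_\xi A_\xi$ is $(\lambda+1)$-open.
\end{lemm}

\proof
We show that $D=d_\lambda B$, where
\[B=\bigcup_{\xi\in I}\big(d_\xi A_\xi\setminus d_{\xi+1}W\big).\]
Let $x\in D$ and $\xi\in I$. As $I$ is cofinal, $x\in d_{\xi+1}W=d_{\xi+1}(W\setminus d_{\xi+1}W)$. Since $d_\xi A_\xi$ is $(\xi+1)$-open and contains $x$, we get $x\in d_{\xi+1}B$. Thus $x\in d_\lambda B$.

Conversely, let $x\in d_\lambda B$ and $\xi\in I$. The $(\xi+1)$-open set $d_\xi W$ contains $x$, so $x\in d_{\xi+1}(B\cap d_\xi W)$. A point of $B\cap d_\xi W$ lies in $d_\eta A_\eta\setminus d_{\eta+1}W$ for some $\eta\in I$. Necessarily $\eta\geq\xi$, so the point lies in $d_\xi A_\xi$. This set is $\xi$-closed, and hence contains $x$.
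\endproof

Only finite intersections are built into the canonical topologies. The previous lemma allows us to trade height for longer intersections.

\begin{lemm}\label{height}
Give a frame $W$ its canonical topologies, and let $\mu$ be an infinite cardinal. If $x\in d_{\eta+\mu+1}W$, then the sets which are $(\eta+1)$-large at $x$ are closed under intersections of size $\mu$.
\end{lemm}

\proof
By (A3), it suffices to consider $\eta$-closed sets $C_i$, $i<\mu$, which are $(\eta+1)$-large at $x$. Put $D_j=\bigcap_{i<j}C_i$, an $\eta$-closed set. We claim that $D_j$ is $(\eta+j+1)$-large at $x$ for all $j\leq\mu$.

The zero and successor steps are immediate. Let $j$ be a limit. For $i<j$ the point $x$ is not $(\eta+i+1)$-isolated, so $x\in d_{\eta+i+1}D_i$ by induction. By Lemma \ref{diagonal}, the set $\bigcap_{i<j}d_{\eta+i+1}D_i$ is $(\eta+j+1)$-open. It contains $x$ and is contained in $D_j$, which proves the claim.

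It follows that $x\in d_{\eta+\mu+1}D_\mu\subseteq d_\eta D_\mu\subseteq D_\mu$. As $d_\eta D_\mu$ is $(\eta+1)$-open, $D_\mu$ is $(\eta+1)$-large at $x$.
\endproof

Our set-theoretic hypotheses will enter the completeness proof only through the following notion.

\begin{definition}
Let $\kappa>\theta$ be an uncountable limit cardinal or $\infty$. We call $\kappa$ \emph{$\theta$-rich} if for every infinite cardinal $\mu<\kappa$ there is a frame $W$ with $|W|<\kappa$ whose canonical $\theta$-space has a $\mu$-complete subspace $Z$ with $Z^{(\mu)}\neq\varnothing$.
\end{definition}

\begin{lemm}\label{rich}\
\begin{enumerate}
\item If for each $\xi$ there is a frame on which $\tau_\xi$ is not discrete, then $\infty$ is $\theta$-rich for all $\theta$.
\item For each $\theta<\omega$ there is $m<\omega$ such that every $\Pi^1_m$-indescribable cardinal is $\theta$-rich.
\item If $\theta\leq2$, then $\infty$ is $\theta$-rich.
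\end{enumerate}
In the last two items, the frames $W$ may be taken to be ordinals.
\end{lemm}

\proof
(1) Let $\nu=\theta+\mu+1$, take $W$ with $d_{\nu+\mu}W\neq\varnothing$, and put $Z=d_\nu W$. By Lemma \ref{height}, $Z$ is $\mu$-complete. We check that $d_{\nu+\alpha}W\subseteq Z^{(\alpha)}$ for all $\alpha$. Only the successor step needs an argument. If $x\in d_{\nu+\alpha+1}W$, then $x\in Z$, and $d_{\nu+\alpha}W$ is $(\nu+\alpha+1)$-large at $x$. Hence $x$ is a $\theta$-limit point of $d_{\nu+\alpha}W\subseteq Z^{(\alpha)}$.

(2) By \eqref{basic} and induction on $n<\omega$, the statement $\alpha\in d_nB$ is expressed by a second-order sentence over $\langle V_\alpha,\in,B\cap\alpha\rangle$, uniformly for limit $\alpha$. Here we use that for $\beta<\alpha$ the statement $\beta\in d_nB$ is first-order in this structure.

Given $\mu<\kappa$, let $Z$ be the set of $\alpha\leq\kappa$ at which the filters of all levels $n\leq\theta$ are closed under intersections of size $\mu$. For limit $\alpha>\mu$, each of the following is then second-order over $V_\alpha$ with parameters:
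\begin{itemize}
\item $\alpha\in d_{n_i}B_i$ for all $i<\mu$, where $n_i\leq\theta$;
\item $\alpha\in Z$;
\item $\alpha\in Z^{(\beta)}$, where $\beta\leq\mu$; that is, $\alpha\in Z$ and $\alpha\in d_\theta Z^{(\gamma)}$ for all $\gamma<\beta$.
\end{itemize}
The complexity depends only on $\theta$. So for large enough $m$, if $\kappa$ is $\Pi^1_m$-indescribable, then any finite conjunction of such statements that holds of $\kappa$ holds of some $\alpha<\kappa$.

We claim that $\kappa\in Z$. For $\eta<\theta$, an intersection of $\mu$ sets which are $(\eta+1)$-large at $\kappa$ contains $C\cap\kappa$, for some $C=\bigcap_{i<\mu}d_{n_i}B_i$ with $n_i\leq\eta$ and $\kappa\in C$. By reflection, $C$ meets every set of the form \eqref{basic} which is $\eta$-large at $\kappa$. Thus $\kappa\in d_\eta C\subseteq C$, and $C$ is $(\eta+1)$-large at $\kappa$.

Similarly, if $\gamma<\mu$ and $\kappa\in Z^{(\gamma)}$, then reflection gives $\kappa\in d_\theta Z^{(\gamma)}$. Hence $\kappa\in Z^{(\mu)}$ by induction. Reflecting once more, we find $\alpha<\kappa$ in $Z^{(\mu)}$. The frame $\alpha+1$ and its subspace $Z\cap(\alpha+1)$ are as required.

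(3) Let $Z$ consist of the ordinals $\alpha\leq\mu^{+(\mu+1)}$ of cofinality greater than $\mu$. At these points the filters of final segments and of clubs are closed under intersections of size $\mu$. If $\nu<\cf\alpha$ is regular, the points of cofinality $\nu$ are stationary in $\alpha$. By induction, $Z^{(\gamma)}$ therefore contains all points of $Z$ of cofinality at least $\mu^{+(\gamma+1)}$.
\endproof

\section{Operations on $\theta$-spaces}\label{operations}

Let $X,Z$ be $\theta$-spaces. Order $X\times Z$ by letting $(x',z')<(x,z)$ if $x'<x$ and $z'<z$. A \emph{$\xi$-box at $(x,z)$} is a set $U\times U'$, where $U$ is $\xi$-large at $x$ and $U'$ is $\xi$-large at $z$. Declare a set $\xi$-open if it contains a $\xi$-box at each of its points. We denote the resulting structure by $X\otimes Z$.

The $\xi$-large sets at $(x,z)$ are exactly those containing a $\xi$-box there. Indeed, every box can be shrunk to one whose sides are $\xi$-open subsets of $\dn x$ and $\dn z$. Such a box omits $(x,z)$, and its union with $\{(x,z)\}$ is $\xi$-open. It follows that
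\begin{equation}\label{rect}
d_\xi(A\times B)=d_\xi A\times d_\xi B.
\end{equation}

\begin{lemm}\label{product}
If $Z$ is $\mu$-complete and $\mu\geq|X|+|\theta|+\aleph_0$, then $X\otimes Z$ is a $\theta$-space.
\end{lemm}

\proof
Condition (A1) follows from the description of large sets. By \eqref{rect}, products of $\xi$-closed sets are $\xi$-closed, which gives (A3).

For (A2), fix $A\subseteq X\times Z$ and a point $(x,z)$. Put
\[A_u=\{v:(u,v)\in A\},\qquad S_\xi=\{u:z\in d_\xi A_u\},\qquad Q_\xi=\bigcap_{u\in S_\xi}d_\xi A_u.\]
For every $\xi$ we have
\begin{equation}\label{fubini}
d_\xi S_\xi\times Q_\xi\subseteq d_\xi A.
\end{equation}
To see this, take a $\xi$-box $U\times U'$ at a point of the left side, and choose first $u\in U\cap S_\xi$ and then $v\in U'\cap A_u$.

Suppose that $\xi<\theta$ is not a limit and $(x,z)\in d_\xi A$. By completeness, $U'=Z\setminus\bigcup_{u\notin S_\xi}A_u$ is $\xi$-large at $z$. If $U$ is $\xi$-large at $x$, then $A$ meets $U\times U'$, so $U$ meets $S_\xi$. Hence $x\in d_\xi S_\xi$. By completeness again, $Q_\xi$ is $(\xi+1)$-large at $z$. So the left side of \eqref{fubini} is a $(\xi+1)$-box at $(x,z)$.

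Now suppose that $\lambda<\theta$ is a limit and $(x,z)\in d_\lambda A$. Let $I$ be the set of successors below $\lambda$. By the previous case, $x\in\bigcap_{\xi\in I}d_\xi S_\xi$. The sets $S_\xi$ decrease, so this intersection is $(\lambda+1)$-open by Lemma \ref{diagonal}. By completeness, $\bigcap_{\xi\in I}Q_\xi$ is $(\lambda+1)$-large at $z$. The product of these two sets is a $(\lambda+1)$-box at $(x,z)$, and \eqref{fubini} shows that it lies in $d_\lambda A$.
\endproof

The next lemma returns us to canonical polytopologies. Products are associated to the left.

\begin{lemm}\label{full}
Let $X$ carry its canonical topologies, and suppose that $P=X\otimes Z_1\otimes\dots\otimes Z_k$ is a $\theta$-space. Let $Y$ be a subspace of $P$, with projection $\pi\colon Y\to X$. Assume that
\begin{equation}\label{lift}
\pi^{-1}d_\xi A\subseteq d_\xi\pi^{-1}A\qquad\text{for all }A\subseteq X\text{ and }\xi\leq\theta.
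\end{equation}
Then the subspace topologies of $Y$ are the canonical topologies $\langle\tau^Y_\xi\rangle_{\xi\leq\theta}$ of the frame $Y$.
\end{lemm}

\proof
Write $\mathcal T_\xi$ for the subspace topologies, in which we compute derived sets of subsets of $Y$. By \eqref{rect}, equality holds in \eqref{lift}. We prove $\mathcal T_\xi=\tau^Y_\xi$ by induction. The zero and limit cases follow from (A1). Suppose that equality holds up to and including $\xi<\theta$. Then $\tau^Y_{\xi+1}\subseteq\mathcal T_{\xi+1}$ by (A2). For the converse we compare neighborhoods of a point $y\in Y$.

\paragraph{Case 1: $\pi y$ is $(\xi+1)$-isolated.} Preimages under $\pi$ of downward closed sets are downward closed, and $\pi^{-1}d_\eta A=d_\eta\pi^{-1}A\in\tau^Y_{\xi+1}$ for $\eta\leq\xi$. So $\pi$ is continuous from $\tau^Y_{\xi+1}$ to $\tau^X_{\xi+1}$. As $\pi$ is strictly increasing,
\[\{y\}=\pi^{-1}\{\pi y\}\cap(\dn y\cup\{y\})\in\tau^Y_{\xi+1}.\]

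\paragraph{Case 2: $\pi y\in d_{\xi+1}X$.} Then $y\in d_{\xi+1}Y$ by \eqref{lift}. Let $B$ be large at $y$ in $\mathcal T_{\xi+1}$, and choose $C\subseteq Y$ by (A3). We have $y\in d_{\xi+1}C\subseteq d_\xi C\subseteq C$. The set $d_\xi C$ belongs to $\tau^Y_{\xi+1}$, and $d_\xi C\cap\dn y\subseteq B$. Hence $B$ is large at $y$ in $\tau^Y_{\xi+1}$.
\endproof

\section{Markers}\label{markers}

Each factor $Z_i$ will record one bit of information, by membership in a $\lambda$-closed set $G$. Points outside $G$ cannot be $\lambda$-limits of points inside it. We need sets on both sides of $G$ that otherwise accumulate at one another as much as possible.

\begin{lemm}\label{marker}
Let $Z$ be a $\theta$-space with $Z^{(\gamma+1+\gamma)}\neq\varnothing$, and let $\lambda\leq\theta$. There are a $\lambda$-closed set $G$ and non-empty sets
\[H_\alpha\subseteq G,\qquad L_{\alpha,\eta}\subseteq Z\setminus G\qquad(\alpha<\gamma,\ \eta\leq\lambda\text{ non-limit})\]
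such that, whenever $\beta<\alpha<\gamma$ and $\xi\leq\theta$:
\begin{enumerate}
\item[\rm(a)] $H_\alpha\subseteq d_\xi H_\beta$;
\item[\rm(b)] $H_\alpha\subseteq d_\xi L_{\beta,\eta'}$ if $\xi\leq\lambda$;
\item[\rm(c)] $L_{\alpha,\eta}\subseteq d_\xi H_\beta\cap d_\xi L_{\beta,\eta'}$ if $\xi<\eta$;
\item[\rm(d)] $L_{\alpha,\eta}\subseteq d_\xi L_{\beta,\eta'}$ if $\eta'\leq\eta$.
\end{enumerate}
\end{lemm}

\proof
Put $E=Z^{(\gamma)}$, $G=d_\lambda E$, and $H_\alpha=G^{(\alpha)}$ for $\alpha\leq\gamma$. Since $G\supseteq Z^{(\gamma+1)}$, these sets are non-empty, and (a) is clear. Define
\[U_{\alpha,0}=Z,\qquad U_{\alpha,\zeta+1}=d_\zeta H_\alpha,\qquad L_{\alpha,\eta}=(Z^{(\alpha)}\cap U_{\alpha,\eta})\setminus G.\]
Each $U_{\alpha,\eta}$ is $\eta$-open, hence $\lambda$-open, and these sets decrease in both indices.

For (b), let $z\in H_\alpha$, where we also allow $\alpha=\gamma$. Then $z\in d_\theta H_\beta\subseteq U_{\beta,\eta'}$ and $z\in G=d_\lambda(E\setminus G)$. Since $(E\setminus G)\cap U_{\beta,\eta'}\subseteq L_{\beta,\eta'}$, we get $z\in d_\lambda L_{\beta,\eta'}$. In particular, $L_{\beta,\eta'}\neq\varnothing$ for all $\beta<\gamma$.

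For (c), note that $L_{\alpha,\eta}\subseteq d_\xi H_\alpha$. By (a) and (b), $H_\alpha$ lies in the $\xi$-closed set $d_\xi H_\beta\cap d_\xi L_{\beta,\eta'}$.

For (d), a point of $L_{\alpha,\eta}$ belongs to $d_\theta Z^{(\beta)}$ and to the $\theta$-open set $U_{\beta,\eta'}\setminus G$. So it belongs to $d_\theta L_{\beta,\eta'}$.
\endproof

\section{The logic $\sf J$}\label{jsec}

Beklemishev \cite{Bek10} introduced a subsystem $\sf J$ of $\glp_\omega$ and proved it complete for finite tree-like frames. It is convenient to describe these frames by coordinates.

Let $T$ be a finite non-empty set of sequences of length $N\geq1$. For $t\in T$ and $n<N$, call $t|n=\langle t_0,\dots,t_n\rangle$ a \emph{prefix of level $n$}. Prefixes of the same level are \emph{siblings} if they differ at most in their last entry.

\begin{definition}[Nested tree]
A \emph{nested tree of depth $N$} is such a set $T$, with a partial order $\preceq$ on its prefixes, in which only siblings are comparable and each class of siblings is a tree. That is, each class has a greatest element, its \emph{root}, and the elements above any given one form a chain. We put
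\[t\mathrel{R_n}s\iff s|n\prec t|n.\]
\end{definition}

Let $\sigma$ be a prefix of level $n$. Its \emph{cone} is $K_\sigma=\{s\in T:s|n\preceq\sigma\}$. If $n<N-1$, let $\sigma^+$ be the root among the one-step extensions of $\sigma$. Let $\sigma^*\in T$ be obtained from $\sigma$ by applying this operation as long as possible. The \emph{top} of $T$ is $\sigma^*$ for $\sigma$ the root of level $0$. By considering the first entry at which $s$ and $\sigma^*$ differ, we see that
\begin{equation}\label{cone}
\text{if }s\in K_\sigma\setminus\{\sigma^*\},\text{ then }\sigma^*\mathrel{R_m}s\text{ for some }m\geq n.
\end{equation}

The following is Beklemishev's completeness theorem for $\sf J$, combined with his reduction of $\glp_\omega$ to $\sf J$ and a renaming of modalities. See \cite{Bek10,BG13} and \cite[Sections 2 and 11]{FD}.

\begin{lemm}\label{jlemma}
Let $\phi$ be $\glp_\Lambda$-consistent, with modalities among $\xi_0<\dots<\xi_{N-1}<\Lambda$. There is a Kripke model on a nested tree of depth $N$, with $[\xi_n]$ interpreted by $R_n$, such that $\phi$ holds at the top and every node satisfies
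\begin{equation}\label{mono}
[\xi_n]\psi\to[\xi_m]\psi
\end{equation}
whenever $[\xi_n]\psi$ is a subformula of $\phi$ and $n\leq m<N$.
\end{lemm}

We transfer these models by a variant of the $\sf J$-morphisms of \cite{BG13}.

\begin{definition}[Realization]
Let $\lambda_0<\dots<\lambda_{N-1}$. A \emph{$\vec\lambda$-realization} of $T$ in a polytopological space $Y$ is a partition $\langle Y_t\rangle_{t\in T}$ of $Y$ such that the part of the top is non-empty and, for all $y\in Y_t$ and $n<N$:
\begin{description}
\item[\rm(forth)] if $t\mathrel{R_n}s$, then $y\in d_{\lambda_n}Y_s$;
\item[\rm(back)] if $y\in d_{\lambda_n}Y_s$, then $s\in K_{t|n}\setminus\{(t|n)^*\}$.
\end{description}
\end{definition}

\begin{lemm}\label{truth}
Let $\phi$ and $T$ be as in Lemma \ref{jlemma}. If $T$ has a $\vec\lambda$-realization in $Y$, then $\phi$ is satisfiable in $Y$ when $\langle\xi_n\rangle$ is interpreted by $d_{\lambda_n}$.
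\end{lemm}

\proof
Make a variable true on $Y_t$ exactly when it is true at $t$. We show by induction that the points of $Y_t$ agree with $t$ on all subformulas of $\phi$. Consider $[\xi_n]\psi$ and $y\in Y_t$. If $[\xi_n]\psi$ fails at $t$, then it fails at $y$ by (forth).

Suppose it holds at $t$. Then it holds at $r=(t|n)^*$, which has the same $R_n$-successors. By \eqref{mono} and \eqref{cone}, $\psi$ holds throughout $K_{t|n}\setminus\{r\}$. By (back), $y\notin d_{\lambda_n}Y_s$ for each of the finitely many nodes $s$ at which $\psi$ fails. So $[\xi_n]\psi$ holds at $y$.
\endproof

\section{Completeness}\label{completeness}

Our task is now to prove the following.

\begin{prop}\label{realize}
Let $T$ be a nested tree of depth $N$, let $\lambda_0<\dots<\lambda_{N-1}=\theta$, and suppose that some $\kappa$ is $\theta$-rich. Then $T$ has a $\vec\lambda$-realization in the canonical polytopology of a frame $Y$. If richness is witnessed by ordinals, then $Y$ is a set of $k$-tuples of ordinals, for some finite $k$, with the strict coordinatewise order.
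\end{prop}

We may assume that $\lambda_0=0$. Otherwise, put $0$ in front of $\vec\lambda$ and a common dummy entry in front of each node. A realization of the new tree is also a realization of the old one.

\paragraph{The first coordinate.} Let $X$ be a frame with its canonical topologies. For a prefix $\sigma$ of level $n$, define subsets of $X$ by
\[O_\sigma=\bigcap_{\rho\prec\sigma}d_{\lambda_n}\Omega_\rho,\qquad\Omega_\sigma=O_\sigma\cap\Omega_{\sigma^+},\qquad F_\sigma=O_\sigma\setminus d_{\lambda_n}\Omega_\sigma,\]
reading $\Omega_{\sigma^+}$ as $X$ when $n=N-1$. The recursion runs from higher levels to lower ones, and along $\prec$ within a level. Both $O_\sigma$ and $F_\sigma$ are $(\lambda_n+1)$-open. For $t\in T$ and $n\leq N$ put
\[X^n_t=\bigcap_{n\leq m<N}F_{t|m},\qquad X_t=X^0_t.\]
The points of $X_t$ will be the first coordinates of the points of $Y_t$. The sets $X_t$ may overlap.

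Following the recursion, we see that there is $j<\omega$, depending only on $T$, such that every $\Omega_\sigma$ contains $X^{(j)}$. Using richness with $\mu=\omega$, fix $X$ with $|X|<\kappa$ and $X^{(j)}\neq\varnothing$. Then every $\Omega_\sigma$ is non-empty.

\begin{lemm}\label{base}
Let $\sigma$ be a prefix of level $n$.
\begin{enumerate}
\item If $s\in K_\sigma$, then $\Omega_\sigma\subseteq\cl_{\lambda_n}\Omega_{s|n}\subseteq\cl_{\lambda_n}X^n_s$.
\item If $x\notin d_{\lambda_n}\Omega_\sigma$, then $x\in X^n_s$ for some $s\in K_\sigma$.
\item $X_{\sigma^*}\subseteq\Omega_\sigma$.
\end{enumerate}
\end{lemm}

\proof
We prove the first two items by downward induction on $n$.

(1) Let $\rho=s|n$. Either $\rho=\sigma$ or $\Omega_\sigma\subseteq d_{\lambda_n}\Omega_\rho$, which gives the first inclusion. For the second, by scatteredness it suffices to consider $x\in\Omega_\rho\setminus d_{\lambda_n}\Omega_\rho$. Then $x\in F_\rho$, and we are done if $n=N-1$. Otherwise $x\in\Omega_{\rho^+}\subseteq\cl_{\lambda_{n+1}}X^{n+1}_s$ by induction, since $s\in K_{\rho^+}$. As $F_\rho$ is $\lambda_{n+1}$-open,
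\[x\in\cl_{\lambda_{n+1}}(F_\rho\cap X^{n+1}_s)\subseteq\cl_{\lambda_n}X^n_s.\]

(2) Choose $\rho\preceq\sigma$ minimal with $x\notin d_{\lambda_n}\Omega_\rho$. Then $x\in F_\rho$. If $n=N-1$, take $s=\rho$. Otherwise $O_\rho$ is $\lambda_{n+1}$-open and contains $x$, so $x\in d_{\lambda_{n+1}}\Omega_{\rho^+}$ would imply $x\in d_{\lambda_{n+1}}\Omega_\rho\subseteq d_{\lambda_n}\Omega_\rho$. Thus the induction hypothesis applies to $\rho^+$. The node $s$ that it gives extends $\rho$, so $x\in X^n_s$.

(3) This holds because $\Omega_\sigma=\bigcap_{n\leq m<N}O_{\sigma^*|m}$.
\endproof

Put $\lambda^-_0=0$ and $\lambda^-_{n+1}=\lambda_n+1$. Suppose that $x\in X_t$ and $t\in K_\sigma$, with $\sigma$ of level $n$. Since $x\notin d_{\lambda_n}\Omega_{t|n}$, Lemma \ref{base}(1) gives $x\notin d_{\lambda_n}\Omega_\sigma$. We may therefore define
\[\eta_\sigma(x)=\min\{\xi\geq\lambda^-_n:x\notin d_\xi\Omega_\sigma\}\leq\lambda_n.\]
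This is not a limit ordinal, because joins are taken at limits.

\paragraph{The other coordinates.} Fix an ordinal $\gamma<\kappa$ above the ranks of all points of $X$, and enumerate the prefixes of $T$. Using richness, choose in turn for each prefix $\sigma$ a $\mu_\sigma$-complete $\theta$-space $Z_\sigma$ with $|Z_\sigma|<\kappa$ and $Z_\sigma^{(\mu_\sigma)}\neq\varnothing$. Here $\mu_\sigma<\kappa$ is an infinite cardinal exceeding $\gamma$, $\theta$, $|X|$ and the sizes of the earlier factors. By Lemma \ref{product}, the product $P$ of $X$ and these spaces, in this order, is a $\theta$-space.

For $\sigma$ of level $n$, apply Lemma \ref{marker} to $Z_\sigma$ with $\lambda=\lambda_n$, obtaining $G^\sigma$, $H^\sigma_\alpha$ and $L^\sigma_{\alpha,\eta}$. For $x\in X_t$ set
\[Z_\sigma(x,t)=\begin{cases}L^\sigma_{\rk x,\,\eta_\sigma(x)}&\text{if }t\in K_\sigma,\\ H^\sigma_{\rk x}&\text{if }t\notin K_\sigma.\end{cases}\]
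Finally, define
\[Y_t=\bigcup_{x\in X_t}\Big(\{x\}\times\prod_\sigma Z_\sigma(x,t)\Big),\qquad Y=\bigcup_{t\in T}Y_t.\]
For now, $Y$ carries the subspace topologies from $P$. If $(x,\vec z)\in Y_t$, then
\begin{equation}\label{bit}
z_\sigma\notin G^\sigma\iff t\in K_\sigma.
\end{equation}
A node $t$ is determined by the cones containing it, since $t|n$ is the least $\sigma$ of level $n$ with $t\in K_\sigma$. So the sets $Y_t$ are pairwise disjoint. Applying Lemma \ref{base}(1) to the root of level $0$ shows that each $X_t$ is non-empty, and hence so is each $Y_t$.

The next lemma lifts approximations from $X$ to $Y$. It must cover all levels $\xi\leq\theta$, including those not in $\vec\lambda$, because each level takes part in generating the later ones.

\begin{lemm}\label{key}
Let $y=(x,\vec z)\in Y_t$ and $\xi\leq\theta$. Let $n$ be least with $\xi\leq\lambda_n$. There are a prefix $\sigma$ of level $n$ with $t\in K_\sigma$, and a set $U$ which is $\xi$-large at $x$, such that:
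\begin{enumerate}
\item every $u\in U$ belongs to $X_s$ for some $s\in K_\sigma$;
\item if $s\in K_\sigma$ and $u\in U\cap X_s$, then $z_\rho\in d_\xi Z_\rho(u,s)$ for every prefix $\rho$.
\end{enumerate}
\end{lemm}

\proof
Note that $\lambda^-_n\leq\xi$. We first find a prefix $\sigma$ of level $n$ with $t\in K_\sigma$ and $\eta_\sigma(x)\leq\xi$. If $n=0$, then $\xi=\lambda_0=0$ and $t|0$ will do. If $n>0$, let $\rho=t|(n-1)$. The set $O_\rho$ is $\xi$-open and contains $x$, while $x\notin d_\xi\Omega_\rho$. Hence $x\notin d_\xi\Omega_{\rho^+}$, and $\rho^+$ will do. The prefixes above $t|n$ form a chain, so we may let $\sigma$ be the least one with this property.

Let $U$ be the set of $u<x$ such that
\begin{itemize}
\item $u\in F_{t|m}$ for all $m<n$, and
\item $u\notin d_{\eta_\rho(x)}\Omega_\rho$ for all prefixes $\rho$ with $t\in K_\rho$ and $\eta_\rho(x)\leq\xi$.
\end{itemize}
These are finitely many $\xi$-open conditions, all true of $x$. So $U$ is $\xi$-large at $x$.

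If $u\in U$, then $u\notin d_{\lambda_n}\Omega_\sigma$ by the second condition. Lemma \ref{base}(2) gives $s\in K_\sigma$ with $u\in X^n_s$. Since $s|m=t|m$ for $m<n$, we have $u\in X_s$. This proves (1).

For (2), let $s\in K_\sigma$ and $u\in U\cap X_s$, and let $\rho$ have level $m$. We have $\rk u<\rk x$. Observe also that if $m<n$, then $s\in K_\rho$ if and only if $t\in K_\rho$.

\paragraph{Case 1: $t\notin K_\rho$.} If $s\notin K_\rho$, use Lemma \ref{marker}(a). If $s\in K_\rho$, then $m\geq n$. So $\xi\leq\lambda_m$, and Lemma \ref{marker}(b) applies.

\paragraph{Case 2: $t\in K_\rho$ and $\xi<\eta_\rho(x)$.} Lemma \ref{marker}(c) applies, whether or not $s\in K_\rho$.

\paragraph{Case 3: $t\in K_\rho$ and $\eta_\rho(x)\leq\xi$.} Here $\lambda^-_m\leq\xi\leq\lambda_n$, so $m\leq n$. If $m<n$, then $s\in K_\rho$ as observed. If $m=n$, then $\sigma\preceq\rho$ by the choice of $\sigma$, and again $s\in K_\rho$. The definition of $U$ gives $\eta_\rho(u)\leq\eta_\rho(x)$, so Lemma \ref{marker}(d) applies.
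\endproof

\begin{proof}[Proof of Proposition \ref{realize}]
Let $y=(x,\vec z)\in Y_t$. We make three checks.

\paragraph{1. Canonicity.} Suppose that $x\in d_\xi A$, and take $\sigma,U$ from Lemma \ref{key}. Let $B\times\prod_\rho B_\rho$ be a $\xi$-box at $y$. Choose $u\in A\cap B\cap U$. By the lemma we can choose $s\in K_\sigma$ with $u\in X_s$, and then $v_\rho\in B_\rho\cap Z_\rho(u,s)$ for each $\rho$. The point $(u,\vec v)$ lies in the box, belongs to $Y_s$, and projects into $A$. This proves \eqref{lift}. By Lemma \ref{full}, the topologies of $Y$ are its canonical ones.

\paragraph{2. Forth.} Suppose that $t\mathrel{R_n}s$. By Lemma \ref{base}(1),
\[x\in O_{t|n}\subseteq d_{\lambda_n}\Omega_{s|n}\subseteq d_{\lambda_n}X^n_s.\]
For $m<n$, the set $F_{s|m}=F_{t|m}$ is $\lambda_n$-open and contains $x$. Hence $x\in d_{\lambda_n}X_s$. Now repeat the preceding argument with $\xi=\lambda_n$ and $A=X_s$. As $s\in K_{t|n}\subseteq K_\sigma$, we may use this particular $s$. We obtain $y\in d_{\lambda_n}Y_s$.

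\paragraph{3. Back.} Suppose that $y\in d_{\lambda_n}Y_s$, and put $\rho=t|n$. If $s\notin K_\rho$, then by \eqref{bit} the $\rho$-coordinates of all points of $Y_s$ lie in the $\lambda_n$-closed set $G^\rho$. By \eqref{rect}, so does $z_\rho$, which contradicts \eqref{bit} for $y$. If $s=\rho^*$, then \eqref{rect} and Lemma \ref{base}(3) give $x\in d_{\lambda_n}\Omega_\rho$, which contradicts $x\in F_\rho$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item No canonical topology of $V$ is discrete.
\item For every $\xi$ there is a frame on which $\tau_\xi$ is not discrete.
\item For every $\Lambda$, $\glp_\Lambda$ is sound and complete for the class of spaces $\langle W,\langle\tau_\xi\rangle_{\xi<\Lambda}\rangle$, where $W$ is a frame.
\item For every $\Lambda$, the theorems of $\glp_\Lambda$ are exactly the formulas of its language that are valid in $V$.
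\end{enumerate}
\end{theorem}

\proof
Items 1 and 2 are equivalent by Lemma \ref{embed}. Each of 3 and 4 implies 2, because every $\langle\xi\rangle\top$ is consistent. Soundness holds unconditionally.

Assume 2, and let $\phi$ be consistent, with modalities among $\xi_0<\dots<\xi_{N-1}$. Take $T$ from Lemma \ref{jlemma}. By Lemma \ref{rich}(1), Proposition \ref{realize} applies to every $\vec\lambda$. With $\lambda_n=\xi_n$, Lemma \ref{truth} shows that $\phi$ is satisfiable in the canonical polytopology of a frame. This gives 3. With $\lambda_n=1+\xi_n$, Lemmas \ref{truth} and \ref{embed} give 4, since truth is preserved between a space and a subspace that is open in all the topologies used.
\endproof

\begin{cor}\label{maincor}
The logic $\glp_\Lambda$ is complete both for $V$ and for the canonical polytopologies of frames in each of the following cases:
\begin{enumerate}
\item $\Lambda$ is arbitrary, and for each $\xi$ there is a $\Pi^1_\xi$-indescribable cardinal above $\xi$, as happens if there is a proper class of measurable cardinals;
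\item $\Lambda=\omega$, and for each $n<\omega$ there is a $\Pi^1_n$-indescribable cardinal.
\end{enumerate}
Moreover, $\sf ZFC$ proves that $\glp_3$ is complete for the canonical polytopologies of frames, and that $\glp_2$ is complete for $V$. In all cases, frames contained in finite powers of ordinals suffice.
\end{cor}

\proof
Bagaria \cite{Bag} proved that a $\Pi^1_\xi$-indescribable cardinal above $\xi$ is non-isolated in the ordinal topology $\tau_\xi$; see also \cite[Section 2.1]{BC}. So the first case follows from Theorem \ref{main}, and the frames in Lemma \ref{rich}(1) can then be ordinals. For the other claims, repeat the last paragraph of the proof of Theorem \ref{main} using Lemma \ref{rich}(2) and (3).
\endproof

The analogue of Theorem \ref{main} for the ordinals can fail, for the reason discovered by Blass \cite{Blass}. Start with a proper class of measurable cardinals, and L\'evy collapse a weakly compact cardinal to $\omega_2$. A proper class of measurables remains, so no ordinal topology is discrete. But any two stationary subsets of $\omega_2$ consisting of points of countable cofinality now reflect at a common point \cite{Bau,Mag}. Reading $\Diamond$ by the club topology, this makes
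\[\Box\Box\Box\bot\wedge\Diamond\Diamond\top\wedge\Diamond(p\wedge\Box\bot)\wedge\Diamond(q\wedge\Box\bot)\to\Diamond(\Diamond p\wedge\Diamond q)\]
valid on every ordinal, since the first two conjuncts define cofinality $\omega_2$. The formula fails on a tree with two branches of length two. By Proposition \ref{realize} and Lemma \ref{rich}(3), it therefore fails in $V$.

\section{Squares and the lower bound}\label{lowsec}

Frames are far more plentiful than ordinals, so one might hope to prove the conditions of Theorem \ref{main} in $\sf ZFC$. We show that this is impossible. The argument adapts the known conflict between squares and simultaneous reflection; see \cite{HLH}.

Let $\kappa$ be regular and uncountable. A \emph{coherent sequence} on $\kappa$ assigns to each limit $\alpha<\kappa$ a club $C_\alpha\subseteq\alpha$, so that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. A \emph{thread} is a club $D\subseteq\kappa$ with $D\cap\beta=C_\beta$ at each of its limit points $\beta<\kappa$. By work of Jensen and Todor\v cevi\'c \cite{Tod}, if every coherent sequence on $\kappa$ has a thread, then $\kappa$ is weakly compact in $L$.

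\begin{theorem}\label{lower}
Let $\mu$ be an infinite cardinal. If $\tau_{\mu+2}$ is not discrete on some frame, then $L$ has a weakly compact cardinal above $\mu$. Hence the conditions of Theorem \ref{main} imply that $L$ has a proper class of weakly compact cardinals.
\end{theorem}

\proof
If there is a measurable cardinal, then $0^\sharp$ exists and all uncountable cardinals are weakly compact in $L$. So we may assume that every countably complete ultrafilter is principal.

Let $x\in d_{\mu+2}W$ and $Z=d_{\mu+1}W$. By Lemma \ref{height}, the filters of levels $1$ and $2$ at points of $Z$ are closed under intersections of size $\mu$. For any $w$ and $\gamma<\rk w$, the set $\{v<w:\rk v>\gamma\}$ is $1$-large at $w$, since it contains $\dn w\cap d_0\{a\}$ for any $a<w$ of rank at least $\gamma$. Thus $\rk w$ is a limit for $w\in d_1W$, and $\cf(\rk z)>\mu$ for $z\in Z$.

\paragraph{Claim.} \emph{If $z\in Z$ and $C$ is a club of $\rk z$, then $\{w<z:\rk w\in C\}$ is $2$-large at $z$.}

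For $w<z$, let $g(w)$ be the least element of $C$ that is at least $\rk w$. The image under $g$ of the level $1$ filter at $z$ is proper and countably complete, and contains the final segments of $C$. So it is not an ultrafilter. Hence there is a partition $C=C^0\cup C^1$ such that the $2$-open set $d_1g^{-1}C^0\cap d_1g^{-1}C^1$ contains $z$. Let $w<z$ belong to this set. Then $g$ is not constant on any set that is $1$-large at $w$. So $C$ is unbounded in $\rk w$, and $\rk w\in C$. This proves the claim.

\medskip
Let $\kappa=\cf(\rk x)>\mu$, and let $e\colon\kappa\to\rk x$ be increasing, continuous and cofinal. Fix a coherent sequence $\langle C_\alpha\rangle$ on $\kappa$. For $\gamma<\kappa$, let $S_\gamma$ be the set of $w<x$ such that $\rk w=e(\alpha)$ for some limit $\alpha>\gamma$. By the claim, $S_\gamma$ is $2$-large at $x$. For such $w$ and $\alpha$ define
\[f_\gamma(w)=C_\alpha\cap\big(\min(C_\alpha\setminus\gamma)+1\big).\]
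If $z\in Z\cap S_\gamma$ and $\rk z=e(\alpha)$, then $\cf\alpha>\omega$. The limit points of $C_\alpha$ above $\min(C_\alpha\setminus\gamma)$ therefore form a club of $\alpha$. By coherence and the claim, $f_\gamma$ is constant on a subset of $S_\gamma$ that is $2$-large at $z$.

It follows that the image under $f_\gamma$ of the level $2$ filter at $x$ is an ultrafilter. Otherwise there would be preimages $A,B$ of disjoint sets of values with $x\in d_2A\cap d_2B$. The set $Z\cap S_\gamma\cap d_2A\cap d_2B$ would be $(\mu+2)$-large at $x$, hence non-empty. This contradicts the preceding paragraph.

This ultrafilter is countably complete, so it concentrates on a single value $c_\gamma$. The set $c_\gamma$ is closed, with maximum at least $\gamma$. Any two of these sets are initial segments of a common $C_\alpha$, because any two sets that are $2$-large at $x$ intersect. So $D=\bigcup_{\gamma<\kappa}c_\gamma$ is a club of $\kappa$, and each of its proper initial segments is an initial segment of some $C_\alpha$. By coherence, $D$ is a thread.
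\endproof

\section{Concluding remarks}

Canonical semantics faces two obstacles: the topologies may become discrete, and too much reflection may validate additional formulas. Theorem \ref{main} shows that, for the full transfinite hierarchy, the second obstacle is absent in $V$. Given a proper class of measurable cardinals, the logic of $V$ is transfinite provability logic in every set-generic extension. The topologies involved are definable without parameters, and valuations are unrestricted.

Two questions are left open. First, we have not determined the exact strength of the conditions of Theorem \ref{main}; it lies between the bounds given by Theorem \ref{lower} and Corollary \ref{maincor}. Second, our lower bound begins at $\tau_{\omega+2}$, because it relies on Lemma \ref{height}. We do not know whether $\sf ZFC$ proves that some frame has a non-discrete $\tau_3$, and hence whether large cardinals are needed for the completeness of $\glp_\omega$ in $V$.

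\begin{thebibliography}{99}

\bibitem{Agu} J.~P. Aguilera. A topological completeness theorem for transfinite provability logic. arXiv:1609.03074.

\bibitem{Bag} J.~Bagaria. Derived topologies on ordinals and stationary reflection. \emph{Transactions of the American Mathematical Society} 371 (2019).

\bibitem{BC} J.~Bagaria and B.~Cody. Hypersquares. arXiv:2612.10098.

\bibitem{Bau} J.~E. Baumgartner. A new class of order types. \emph{Annals of Mathematical Logic} 9 (1976).

\bibitem{Bek04} L.~D. Beklemishev. Provability algebras and proof-theoretic ordinals, I. \emph{Annals of Pure and Applied Logic} 128 (2004).

\bibitem{Bek10} L.~D. Beklemishev. Kripke semantics for provability logic GLP. \emph{Annals of Pure and Applied Logic} 161 (2010).

\bibitem{Bek11} L.~D. Beklemishev. Ordinal completeness of bimodal provability logic GLB. In \emph{Logic, Language, and Computation}, Lecture Notes in Computer Science 6618, Springer, 2011.

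\bibitem{BG13} L.~D. Beklemishev and D.~Gabelaia. Topological completeness of the provability logic GLP. \emph{Annals of Pure and Applied Logic} 164 (2013).

\bibitem{BG14} L.~D. Beklemishev and D.~Gabelaia. Topological interpretations of provability logic. arXiv:1210.7317.

\bibitem{BW} L.~D. Beklemishev and Y.~Wang. Periodic frames. arXiv:2407.10190.

\bibitem{Blass} A.~Blass. Infinitary combinatorics and modal logic. \emph{Journal of Symbolic Logic} 55 (1990).

\bibitem{BrW} H.~Brickhill and P.~D. Welch. Generalisations of stationarity, closed and unboundedness, and of Jensen's $\Box$. arXiv:1908.05920.

\bibitem{CLZ} B.~Cody, C.~Lambie-Hanson and J.~Zhang. Two-cardinal derived topologies, indescribability and Ramseyness. arXiv:2401.00266.

\bibitem{FD} D.~Fern\'andez-Duque. The polytopologies of transfinite provability logic. \emph{Archive for Mathematical Logic} 53 (2014). arXiv:1207.6595.

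\bibitem{Gol} M.~Golshani. Completeness of GL and GLP for the natural derived topologies on ordinals. arXiv:2609.29708.

\bibitem{HLH} Y.~Hayut and C.~Lambie-Hanson. Simultaneous stationary reflection and square sequences. \emph{Journal of Mathematical Logic} 17 (2017).

\bibitem{Mag} M.~Magidor. Reflecting stationary sets. \emph{Journal of Symbolic Logic} 47 (1982).

\bibitem{Tod} S.~Todor\v cevi\'c. Partitioning pairs of countable ordinals. \emph{Acta Mathematica} 159 (1987).

\bibitem{Tor} M.~C. Torres. Higher stationarity and derived topologies on $\mathcal P_\kappa(A)$. arXiv:2402.00805.

\end{thebibliography}

\end{document}
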